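# A short completeness proof for branching reactive bisimilarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reghem and van Glabbeek proved that their axioms for rooted branching reactive bisimilarity are complete for strongly guarded processes with time-outs. We give a short proof of this theorem directly from the definitions. Each state is unfolded up to its first visible actions, and one induction compares the resulting finite terms. The recursive specification principle, applied to a single specification, finishes the proof. We need no auxiliary equivalence, equation merging, quotient transition system, up-to technique or congruence theorem.

## 1. Introduction

Branching reactive bisimilarity [1] extends branching bisimilarity [6] to processes with a time-out action. Its main result is the following.

**Theorem 1** (Reghem and van Glabbeek [1, Theorem 32]). *Let $P_0$ and $Q_0$ be strongly guarded $\mathrm{CCSP}^\theta_{\mathrm t}$ processes. If they are rooted branching reactive bisimilar, then $Ax^\infty_r\vdash P_0=Q_0$.*

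The processes may have infinitely many states, and the alphabet may be infinite.

### Previous work

Van Glabbeek [3] introduced this process algebra and axiomatised *strong* reactive bisimilarity. He used the method of canonical solutions, due to Grabmayer and Fokkink [4] and Liu and Yu [5]. The companion paper [2] treats a branching equivalence in which time-outs cannot be elided.

To my knowledge, the only proof of Theorem 1 is the one in [1]. It has four stages.

1. An auxiliary equivalence, rooted $\mathrm t$-branching bisimilarity, is axiomatised by equation merging (Appendix N of [1]).
2. Whether a time-out can be elided is shown not to depend on the environment (Appendix K).
3. A transition system is built on the bisimilarity classes. Two up-to techniques show that each process is bisimilar to its class (Appendices J and O).
4. Each process is proved equal to a canonical representative, using the first three stages (Appendix P).

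These stages also rely on two alternative characterisations of the equivalence and on a congruence result (Appendices C, G and H).

### What is new

The contribution is a simpler proof of Theorem 1 in its full generality. It rests on two ideas.

**Identify states only after visible actions.** Unfolding a state up to its first visible actions gives a finite term. In these terms we give bisimilar states the same variable. This renaming replaces stage 3. What remains is an induction over finite terms, so stage 1 is unnecessary.

**Compare each state with an equivalent state of least silent height.** Such a state cannot return silently to its own class, so it answers every move with at most one transition. This drives the induction and reduces stage 2 to a few lines (Lemma 5).

The same induction gives completeness for recursion-free processes without the recursion principles (Corollary 8). In [1] this needs a separate proof (Appendix M).

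Several ingredients are borrowed. Using one representative per class is the idea of [4, 5]. Proving bisimilar terms equal under a prefix is standard; see for instance [7]. Our applications of the two branching axioms follow those in [1], and the transitivity argument follows [1, 8]. Head normal forms are from [3]. Every lemma we use is proved here. Soundness of the axioms is a separate result of [1], which we neither use nor reprove.

## 2. Definitions

### Processes

Let $A$ be a set of *visible* actions and let $Act=A\uplus\{\tau,\mathrm t\}$. The hidden action $\tau$ and the *time-out* $\mathrm t$ are called *silent*. Throughout, $a\in A$, $u\in\{\tau,\mathrm t\}$, $\alpha,\beta\in Act$ and $X\subseteq A$.

The expressions of $\mathrm{CCSP}^\theta_{\mathrm t}$, over a countably infinite set of variables, are

$$E::=0\mid x\mid \alpha.E\mid E+E\mid E\parallel_K E\mid \tau_I(E)\mid \mathcal R(E)\mid \theta_L^U(E)\mid\psi_X(E)\mid\langle x|\mathcal S\rangle .$$

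Here $K,I\subseteq A$ and $L\subseteq U\subseteq A$, and the relation $\mathcal R\subseteq A\times A$ is image-finite. A *specification* $\mathcal S=\{y=\mathcal S_y\mid y\in V_{\mathcal S}\}$ is a possibly infinite set of equations, and $x\in V_{\mathcal S}$ in $\langle x|\mathcal S\rangle$. We write $\theta_X$ for $\theta_X^X$. The expression $\langle E|\mathcal S\rangle$ is $E$ with each $y\in V_{\mathcal S}$ replaced by $\langle y|\mathcal S\rangle$. A *process* is a closed expression in which all arguments of $\theta$ and $\psi$ are closed.

A process *idles in $X$* if it has no transition with a label in $X\cup\{\tau\}$. It is *stable* if it has no $\tau$-transition.

The transitions are those of [1, 3]. The process $0$ has none, and $\alpha.P$ has only $\alpha.P\xrightarrow{\alpha}P$. The process $P+Q$ has the transitions of $P$ and of $Q$, and $\langle x|\mathcal S\rangle$ has those of $\langle\mathcal S_x|\mathcal S\rangle$. For the other operators, let the transitions of $E$ and $F$ be $E\xrightarrow{\alpha_i}E_i$ and $F\xrightarrow{\beta_j}F_j$. Each left-hand side below then has exactly the transitions listed as summands on the right.

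$$E\parallel_K F=\sum_{\alpha_i\notin K}\alpha_i.(E_i\parallel_K F)+\sum_{\beta_j\notin K}\beta_j.(E\parallel_K F_j)+\sum_{\alpha_i=\beta_j\in K}\alpha_i.(E_i\parallel_K F_j)\tag{1}$$

$$\tau_I(E)=\sum_{\alpha_i\notin I}\alpha_i.\tau_I(E_i)+\sum_{\alpha_i\in I}\tau.\tau_I(E_i)\tag{2}$$

$$\mathcal R(E)=\sum_{\alpha_i\notin A}\alpha_i.\mathcal R(E_i)+\sum_{(\alpha_i,b)\in\mathcal R}b.\mathcal R(E_i)\tag{3}$$

$$\theta_L^U(E)=\begin{cases}\sum_i\alpha_i.E_i&\text{if $E$ idles in $L$}\\ \sum_{\alpha_i\in U}\alpha_i.E_i+\sum_{\alpha_i=\tau}\tau.\theta_L^U(E_i)&\text{otherwise}\end{cases}\tag{4}$$

$$\psi_X(E)=\begin{cases}\sum_{\alpha_i\ne \mathrm t}\alpha_i.E_i+\sum_{\alpha_i=\mathrm t}\mathrm t.\theta_X(E_i)&\text{if $E$ idles in $X$}\\ \sum_{\alpha_i\ne \mathrm t}\alpha_i.E_i&\text{otherwise}\end{cases}\tag{5}$$

A specification is *well-guarded* if it contains no $\tau_I$ and if, after repeated substitution of $\mathcal S_y$ for $y$ in its right-hand sides, every occurrence there of a variable of $V_{\mathcal S}$ lies under a visible prefix. A process is *guarded* if all its specifications are well-guarded. It is *strongly guarded* if, in addition, no reachable state starts an infinite silent path.

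### Axioms

We write $\vdash$ for derivability from $Ax_r^\infty$. Rules may have infinitely many premises, as in [9]. Sums in derivations are finite, and the empty sum is $0$.

The system says that $+$ is associative, commutative and idempotent, with unit $0$. Its operator axioms, recalled in the appendix, prove (1)–(5) when $E=\sum_i\alpha_i.E_i$ and $F=\sum_j\beta_j.F_j$. Its other axioms and rules are:

- **(Br$_\tau$)** $\alpha.(\tau.(x+y)+x)=\alpha.(x+y)$.
- **(Br$_{\mathrm t}$)** $\alpha.(\mathrm t.(x+\sum_i\mathrm t.y_i)+x)=\alpha.(x+\sum_i\mathrm t.y_i)$.
- **(RA)** If $\psi_X(x)=\psi_X(y)$ for all $X\subseteq A$, then $x=y$.
- **(RDP)** $\langle x|\mathcal S\rangle=\langle\mathcal S_x|\mathcal S\rangle$.
- **(RSP)** If $\mathcal S$ is well-guarded and $\rho(y)=\mathcal S_y[\rho]$ for all $y\in V_{\mathcal S}$, then $\rho(x)=\langle x|\mathcal S\rangle$ for all $x\in V_{\mathcal S}$.

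Table 3 of [1] misprints $x+x=x$ as $x+x=0$. We also read its distribution laws for $\tau_I$ and $\mathcal R$ as including the empty sum, as the head normal form lemma of [1] requires.

The following routine fact is proved in the appendix.

**Lemma 2** (head normal forms). *A guarded process $P$ has finitely many transitions, all to guarded processes, and $\vdash P=\sum_{P\xrightarrow{\alpha}P'}\alpha.P'$. If $P$ is recursion-free, the derivation uses neither RDP nor RSP.*

### Bisimilarity

Write $\Rightarrow$ for a possibly empty sequence of $\tau$-transitions. Write $P\xrightarrow{(\alpha)}P'$ if either $P\xrightarrow{\alpha}P'$, or $\alpha$ is silent and $P'=P$.

A *mode* $e$ is either a set $X\subseteq A$ of allowed actions or the symbol $*$, which stands for a triggered environment. By convention, $a\in *$ for every $a\in A$, and a process *idles in $*$* if it is stable. Put $e/\alpha=e$ if $\alpha$ is silent, and $e/\alpha=*$ if $\alpha$ is visible.

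A *branching reactive bisimulation* is a family of symmetric relations $R_e$, one for each mode, with the following properties.

- **(B1)** $R_*\subseteq R_X$ for all $X$.
- **(B2)** If $P\,R_e\,Q$ and $P\xrightarrow{\alpha}P'$ with $\alpha=\tau$ or $\alpha\in e$, then $Q\Rightarrow\bar Q\xrightarrow{(\alpha)}Q'$ with $P\,R_e\,\bar Q$ and $P'\,R_{e/\alpha}\,Q'$.
- **(B3)** If $P\,R_X\,Q$ and $P$ idles in $X$, then $Q\Rightarrow Q'$ with $P\,R_*\,Q'$.
- **(B4)** If $P\,R_X\,Q$, $P$ idles in $X$ and $P\xrightarrow{\mathrm t}P'$, then there is a silent path $\pi$ from $Q$ to a state $\bar Q$ that idles in $X$, and $\bar Q\xrightarrow{(\mathrm t)}Q'$ with $P'\,R_X\,Q'$. Moreover, every time-out in $\pi$ goes from a state that idles in $X$ to a state $R_X$-related to $P$.
- **(B5)** If $P\,R_X\,Q$ and $P$ is stable, then $Q\Rightarrow Q'$ with $Q'$ stable.

This is Definition 1 of [1], with its clauses 1a, 2a and 2b merged into (B2). The union $(\sim_e)_e$ of all bisimulations is a bisimulation.

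Processes $P$ and $Q$ are *rooted branching reactive bisimilar* if the following conditions hold, as well as their versions with $P$ and $Q$ exchanged.

- **(R1)** If $P\xrightarrow{\alpha}P'$ with $\alpha\neq\mathrm t$, then $Q\xrightarrow{\alpha}Q'$ with $P'\sim_*Q'$.
- **(R2)** If $P$ idles in $X$ and $P\xrightarrow{\mathrm t}P'$, then $Q\xrightarrow{\mathrm t}Q'$ with $P'\sim_XQ'$.

Definition 5 of [1] is phrased in terms of rooted bisimulations. Its clauses 1a, 1b and 2d immediately give (R1) and (R2), and this is the only direction we need.

## 3. States of finite height

Fix strongly guarded processes $P_0$ and $Q_0$. From now on, a *state* is an element of the set $W$ of processes reachable from them. By Lemma 2, $W$ is finitely branching and countable.

By König's lemma, the silent paths from a state $P$ have a maximal length $h(P)$, called its *height*. Every silent transition strictly decreases height.

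**Lemma 3.** *Let $P\sim_eQ$.*

*(a) If $Q\Rightarrow Q'$, then $P\Rightarrow P'$ for some $P'\sim_eQ'$. In particular, if $P$ is stable, then $P\sim_eQ'$.*

*(b) If $P$ idles in $e$, then $Q\Rightarrow Q'$ for some stable $Q'\sim_*P$ that idles in the same modes as $P$.*

*Proof.* For (a), iterate (B2).

For (b), take any stable $Q'$ with $Q\Rightarrow Q'$. Then $P\sim_eQ'$ by (a). If $e\neq *$, then (B3) and the stability of $Q'$ give $P\sim_*Q'$. By (B2), the stable states $P$ and $Q'$ enable the same visible actions. ∎

**Lemma 4.** *Each $\sim_e$ is an equivalence on $W$.*

*Proof.* Reflexivity and symmetry are clear. For transitivity, we show that the symmetric relations $R_e={\sim_e}\circ{\sim_e}$ on $W$ form a bisimulation. Clause (B1) is clear, and (B5) holds because heights are finite. Let $P\sim_eQ\sim_eT$.

(B2) Match the move of $P$ by $Q\Rightarrow\bar Q\xrightarrow{(\alpha)}Q'$. Lemma 3(a) gives $T\Rightarrow T'\sim_e\bar Q$. If the last step is an actual transition, match it from $T'$ by (B2). Otherwise stop at $T'$.

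(B3) Here $e=X$. Lemma 3(b) gives $Q\Rightarrow Q'\sim_*P$ with $Q'$ idling in $X$. Lemma 3(a) and then (B3) give $T\Rightarrow T'\sim_*Q'$.

(B4) Again $e=X$. Match the time-out of $P$ by a path $\pi$ from $Q$ followed by $\bar Q\xrightarrow{(\mathrm t)}Q'$. Since $P$ is stable, Lemma 3(a) shows that every state on $\pi$ is $\sim_X$-related to $P$.

Follow $\pi$ from $T$ step by step, using (B2) and (B4). This gives a silent path to some $T'\sim_X\bar Q$. Each of its time-outs starts in a state that idles in $X$. Each ends in a state $\sim_X$-related to a state on $\pi$, and hence $R_X$-related to $P$.

If $\bar Q\xrightarrow{\mathrm t}Q'$, append the path from $T'$ given by (B4). If $\bar Q=Q'$, append the one given by Lemma 3(b). In both cases the result is a path as required by (B4). ∎

### Returning steps

An *$e$-step* of $P$ is a transition of the kind that (B2) or (B4) requires to be matched. Thus its label is $\tau$, or some $a\in e$, or $\mathrm t$ provided that $e\ne *$ and $P$ idles in $e$.

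- A state $Q$ *copies* the $e$-step $P\xrightarrow{\alpha}P'$ if $Q\xrightarrow{\alpha}Q'$ for some $Q'\sim_{e/\alpha}P'$.
- A silent $e$-step $P\xrightarrow{u}P'$ is *$e$-returning* if $P'\Rightarrow P''\sim_eP$ for some $P''$.
- A state is *$e$-minimal* if it has least height in its $\sim_e$-class in $W$.

An $e$-minimal state has no $e$-returning step, because silent steps decrease height.

**Lemma 5.**

*(a) Let $P\sim_eQ$, where $Q$ has no $e$-returning step. Then every $e$-step $P\xrightarrow{\alpha}P'$ is either copied by $Q$, or silent with $P'\sim_eP$. In particular, $Q$ copies every $e$-step of $P$ that is not $e$-returning.*

*(b) If $P\xrightarrow{u}P'$ is $e$-returning, then $P'\sim_eP$.*

*(c) Let $P$ idle in $X$. A time-out $P\xrightarrow{\mathrm t}P'$ is $X$-returning if and only if $P'\Rightarrow P''\sim_*P$ for some $P''$. This condition does not depend on $X$.*

*Proof.* (a) By (B2) or (B4), the step is matched by a silent path $\pi$ from $Q$ to some $\bar Q$, followed by $\bar Q\xrightarrow{(\alpha)}Q'\sim_{e/\alpha}P'$. If $\pi$ were nonempty, its first step would be $e$-returning:

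- In case (B2), $\pi$ consists of $\tau$-steps and $\bar Q\sim_eP\sim_eQ$.
- In case (B4), the first step is an $e$-step whose target is $\sim_e$-related to $P$. This holds by (B4) for a time-out, and by Lemma 3(a) for a $\tau$-step.

Hence $Q\xrightarrow{(\alpha)}Q'$, which gives the claim.

(b) Let $P'\Rightarrow P''\sim_eP$, and choose an $e$-minimal $M\sim_eP$. Suppose that $M$ copies the step, say $M\xrightarrow{u}M'\sim_eP'$. Lemma 3(a) gives $M'\Rightarrow M''\sim_eP''\sim_eM$. But $h(M'')<h(M)$, a contradiction. So $P'\sim_eP$ by (a).

(c) Use (B1) for "if" and (B3) for "only if". ∎

## 4. Comparing finite unfoldings

Write $E\doteq F$ if $\vdash\alpha.E=\alpha.F$ for every $\alpha\in Act$. This is an equivalence that contains provable equality. In calculations with terms, $=$ means provable equality.

Let $E$ and $F$ be finite sums of prefixed processes. We say that $F$ *covers* $E$ if both of the following hold.

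- For every summand $\alpha.E'$ of $E$ with $\alpha\ne\mathrm t$, there is a summand $\alpha.F'$ of $F$ with $E'\doteq F'$.
- For every $X$ in which $E$ idles and every summand $\mathrm t.E'$ of $E$, there is a summand $\mathrm t.F'$ of $F$ with $\theta_X(E')\doteq\theta_X(F')$. This summand may depend on $X$.

**Lemma 6.** *If $E$ and $F$ cover each other, then $\vdash E=F$.*

*Proof.* By the first condition, $E$ and $F$ idle in the same sets. For any $X$, expand $\psi_X(E)$ and $\psi_X(F)$ by (5). Every summand of either expansion is provably equal to a summand of the other. Hence $\vdash\psi_X(E)=\psi_X(F)$, and (RA) applies. ∎

Choose distinct variables $x_P$ for $P\in W$. By induction on height, define the finite term

$$H_P:=\sum_{P\xrightarrow{a}P'}a.x_{P'}+\sum_{P\xrightarrow{u}P'}u.H_{P'} .$$

Every variable in $H_P$ occurs directly under a visible prefix. For a map $g$ from states to processes, let $H_P[g]$ be the result of replacing each $x_Q$ by $g(Q)$.

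**Proposition 7.** *Let $f$ be any map from states to processes that is constant on $\sim_*$-classes. Put*

$$N(P):=H_P[f],\qquad N_*(P):=N(P),\qquad N_X(P):=\theta_X(N(P)).$$

*If $P\sim_eQ$, then $N_e(P)\doteq N_e(Q)$. The derivations use neither RDP nor RSP.*

*Proof.* We first compute $N_e(P)$. By definition,

$$N(P)=\sum_{P\xrightarrow{a}P'}a.f(P')+\sum_{P\xrightarrow{u}P'}u.N(P').$$

Let

$$C_e(P):=\sum_{P\xrightarrow{a}P',\ a\in e}a.f(P')+\sum_{P\xrightarrow{\tau}P'}\tau.N_e(P').$$

Then

$$\vdash N_e(P)=\begin{cases}N(P)&\text{if $P$ idles in $e$,}\\ C_e(P)&\text{otherwise.}\end{cases}\tag{6}$$

For $e=X$ this is (4). For $e=*$ it follows from Lemma 6, since a sum with a $\tau$-summand idles in no set. If $P$ idles in $e$, then $C_e(P)$ consists of summands of $N(P)$. So in both cases of (6) we have

$$\vdash C_e(P)+N_e(P)=N_e(P).\tag{7}$$

We now use induction on $n=\max(h(P),h(Q))$, for all modes at once. Choose an $e$-minimal state $M$ in the class of $P$ and $Q$. It suffices to prove $N_e(P)\doteq N_e(M)$, since the same argument applies to $Q$. All targets of silent transitions of $P$ and $M$ have height less than $n$.

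**Case 1: $P$ does not idle in $e$.** Then $\vdash N_e(P)=C_e(P)$, a sum with one summand for each $e$-step of $P$. Let $E$ be the sum of the summands whose steps are not $e$-returning.

By Lemma 5(a), $M$ copies these steps. A step and its copy contribute provably equal summands to $C_e(P)$ and $C_e(M)$. For visible steps this is the assumption on $f$, and for $\tau$-steps it is the induction hypothesis. Hence (7) gives

$$\vdash E+N_e(M)=N_e(M).$$

Suppose that $P$ has an $e$-returning step. Every such step has the form $P\xrightarrow{\tau}P'$ with $P'\sim_eM$, by Lemma 5(b). Thus $h(M)\le h(P')<n$, and by induction its summand is provably equal to $\tau.N_e(M)$. By (Br$_\tau$),

$$N_e(P)=\tau.N_e(M)+E=\tau.(E+N_e(M))+E\doteq E+N_e(M)=N_e(M).$$

Suppose instead that $P$ has no $e$-returning step. By Lemma 5(a), $P$ and $M$ copy all of each other's $e$-steps. So $M$ does not idle in $e$ either, and

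$$N_e(P)=C_e(P)=C_e(M)=N_e(M).$$

**Case 2: $P$ idles in $e$.** Lemma 3(b) gives a stable $M'$ with $M\Rightarrow M'\sim_*P$, and minimality forces $M'=M$. Thus $P\sim_*M$, both states are stable, and they idle in the same modes. By (6), it suffices to prove $N(P)\doteq N(M)$.

By (B2) and the assumption on $f$, the sums $N(P)$ and $N(M)$ have the same visible summands. Let $G$ be the sum of these.

Let $X$ range over the sets in which $P$ idles; the empty set is one of them. For each such $X$ we have $P\sim_XM$, and the $X$-steps of $P$ and $M$ are exactly their time-outs. By Lemma 5(c), we may call these time-outs *returning* without specifying $X$.

The target of a returning time-out of $P$ or $M$ reaches the $\sim_*$-class of $M$ by $\tau$-steps. By $e$-minimality, its height is at least $h(M)$. Hence $M$ has no returning time-out, and if $P$ has one, then $h(M)<n$. Lemma 5(a,b) and the induction hypothesis now give, for each $X$:

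- **(i)** If $P\xrightarrow{\mathrm t}P'$ is returning, then $N_X(P')\doteq N_X(M)$.
- **(ii)** If $P\xrightarrow{\mathrm t}P'$ is not returning, then $N_X(P')\doteq N_X(M')$ for some $M\xrightarrow{\mathrm t}M'$.
- **(iii)** If $P$ has no returning time-out and $M\xrightarrow{\mathrm t}M'$, then $N_X(P')\doteq N_X(M')$ for some $P\xrightarrow{\mathrm t}P'$.

If $P$ has no returning time-out, then $N(P)$ and $N(M)$ cover each other by (ii) and (iii), and Lemma 6 finishes the proof. Otherwise put

$$E:=G+\sum_{P\xrightarrow{\mathrm t}P'\text{ not returning}}\mathrm t.N(P'),\qquad F:=\sum_{M\xrightarrow{\mathrm t}M'}\mathrm t.N(M').$$

By (i), the sums $N(P)$ and $\mathrm t.N(M)+E$ cover each other. By (ii), so do $N(M)$ and $E+F$. Lemma 6 and (Br$_{\mathrm t}$) give

$$N(P)=\mathrm t.N(M)+E=\mathrm t.(E+F)+E\doteq E+F=N(M).\qquad∎$$

## 5. Completeness

**Proof of Theorem 1.** Choose one state in each $\sim_*$-class of $W$, and let $r(P)$ be the state chosen in the class of $P$. The specification

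$$\mathcal S:=\{x_P=H_P\mid P\in W\}$$

is well-guarded. Obtain $\mathcal S'$ from $\mathcal S$ by replacing each $x_Q$ in the right-hand sides by $x_{r(Q)}$. Put

$$f(P):=\langle x_{r(P)}|\mathcal S'\rangle,\qquad N(P):=H_P[f].$$

The map $f$ is constant on $\sim_*$-classes. By RDP and Proposition 7,

$$f(P)=H_{r(P)}[f]=N(r(P))\doteq N(P).$$

Every variable of $H_P$ occurs directly under a prefix, so

$$\vdash N(P)=H_P[f]=H_P[N].$$

Lemma 2 and induction on height also give $\vdash P=H_P[\mathrm{id}]$. Thus both $x_P\mapsto N(P)$ and $x_P\mapsto P$ provably solve $\mathcal S$. By RSP,

$$\vdash P=N(P)\qquad\text{for all }P\in W.\tag{8}$$

Finally, $P_0$ and $Q_0$ are rooted branching reactive bisimilar. By (R1), (R2), the assumption on $f$ and Proposition 7, the sums $N(P_0)$ and $N(Q_0)$ cover each other. Lemma 6 and (8) give

$$\vdash P_0=N(P_0)=N(Q_0)=Q_0.\qquad∎$$

**Corollary 8** ([1, Theorem 27]). *If $P_0$ and $Q_0$ are recursion-free and rooted branching reactive bisimilar, then $P_0=Q_0$ is derivable without RDP and RSP.*

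*Proof.* Let $d(P)$ be the number of prefix operators in $P$. Every transition decreases $d$. In each $\sim_*$-class choose a state of least $d$, and let $f$ send each state to the state chosen in its class.

We prove (8) for this $f$ by induction on $d(P)$. If $x_Q$ occurs in $H_P$, then $d(f(Q))\le d(Q)<d(P)$. The induction hypothesis and Proposition 7 give

$$f(Q)=N(f(Q))\doteq N(Q)=Q.$$

Hence $N(P)=H_P[f]=H_P[\mathrm{id}]=P$. Now conclude as in Theorem 1. ∎

## Appendix. Operator axioms and head normal forms

This material is standard [3] and does not involve bisimilarity.

**Derivation of (1)–(5).** Equation (1) is the expansion axiom. The axioms for $\tau_I$ and $\mathcal R$ say that they distribute over finite sums and satisfy (2) and (3) on a single prefix. This gives (2) and (3) in general.

Write $Y_\tau$ for $Y\cup\{\tau\}$ and $\theta$ for $\theta_L^U$. The remaining operator axioms are:

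$$\begin{array}{ll}
\theta(\sum_i\alpha_i.x_i)=\sum_i\alpha_i.x_i & (\text{all }\alpha_i\notin L_\tau)\\
\theta(x+\alpha.y+\beta.z)=\theta(x+\alpha.y) & (\alpha\in L_\tau,\ \beta\notin U_\tau)\\
\theta(x+\alpha.y+\beta.z)=\theta(x+\alpha.y)+\theta(\beta.z) & (\alpha\in L_\tau,\ \beta\in U_\tau)\\
\theta(\alpha.x)=\alpha.x & (\alpha\neq\tau)\\
\theta(\tau.x)=\tau.\theta(x) & \\[1ex]
\psi_X(x+\alpha.y)=\psi_X(x)+\alpha.y & (\alpha\in A\setminus X)\\
\psi_X(x+\alpha.y+\mathrm t.z)=\psi_X(x+\alpha.y) & (\alpha\in X_\tau)\\
\psi_X(x+\alpha.y+\beta.z)=\psi_X(x+\alpha.y)+\beta.z & (\alpha,\beta\in X_\tau)\\
\psi_X(\alpha.x)=\alpha.x & (\alpha\neq\mathrm t)\\
\psi_X(\sum_i\mathrm t.y_i)=\sum_i\mathrm t.\theta_X(y_i). &
\end{array}$$

The idle case of (4) is the first axiom. For the idle case of (5), split off the visible summands and apply the last axiom. In the other cases, keep one summand with a label in $L_\tau$ or $X_\tau$, respectively. Delete or split off the remaining summands one at a time, and apply the axioms for a single prefix.

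**Proof of Lemma 2.** Call a process *expandable* if it has finitely many transitions and is provably equal to their sum. The process $0$ and all prefixed processes are expandable. Choice preserves expandability, and so do the five operators in (1)–(5).

Call a variable *exposed* in $E$ if it has a free occurrence outside all prefixes. We prove the following claim by structural induction on $E$.

> Suppose all specifications in $E$ are well-guarded. Let $\rho$ substitute processes for variables so that $E[\rho]$ is a process. If $\rho(y)$ is expandable for every $y$ exposed in $E$, then $E[\rho]$ is expandable.

The claim is trivial for variables. By the first paragraph, only the case $E=\langle x|\mathcal S\rangle$ remains.

For $y,z\in V_{\mathcal S}$, put $y\prec z$ if $y$ is exposed in $\mathcal S_z$. This relation is well founded. Indeed, if $z$ started an infinite descending chain, its right-hand side would expose another such variable. This would remain true after every substitution, contradicting well-guardedness.

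Extend $\rho$ to $\rho'$ by setting $\rho'(z):=\langle z|\mathcal S\rangle[\rho]$ for $z\in V_{\mathcal S}$. We show by $\prec$-induction that each $\rho'(z)$ is expandable. Every variable exposed in $\mathcal S_z$ is either exposed in $E$ or $\prec$-below $z$. So $\mathcal S_z[\rho']$ is expandable by the structural induction hypothesis. It has the same transitions as $\rho'(z)$ and is provably equal to it by RDP. This proves the claim.

Taking $E=P$ shows that $P$ is expandable. The argument never uses RSP, and it uses RDP only for recursion.

Finally, transitions preserve guardedness, by induction on their derivation. The only rule that changes a specification is unfolding. It substitutes guarded processes without $\tau_I$ for free variables, which preserves well-guardedness. ∎

## References

[1] G. Reghem and R. J. van Glabbeek. Branching bisimilarity for processes with time-outs. *CONCUR 2024*, LIPIcs 311, article 36. Numbering refers to the full version, arXiv:2408.10117.

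[2] G. Reghem and R. J. van Glabbeek. Concrete branching bisimilarity for processes with time-outs. arXiv:2412.19805, 2024.

[3] R. J. van Glabbeek. Reactive bisimulation semantics for a process algebra with time-outs. *CONCUR 2020*, LIPIcs 171, article 6. Full version: arXiv:2008.11499.

[4] C. Grabmayer and W. Fokkink. A complete proof system for 1-free regular expressions modulo bisimilarity. *LICS 2020*. arXiv:2004.12740.

[5] X. Liu and T. Yu. Canonical solutions to recursive equations and completeness of equational axiomatisations. *CONCUR 2020*, LIPIcs 171, article 35.

[6] R. J. van Glabbeek and W. P. Weijland. Branching time and abstraction in bisimulation semantics. *Journal of the ACM* 43(3):555–600, 1996.

[7] R. J. van Glabbeek, J. F. Groote and E. P. de Vink. A complete axiomatization of branching bisimilarity for a simple process language with probabilistic choice. arXiv:2502.05631.

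[8] T. Basten. Branching bisimilarity is an equivalence indeed! *Information Processing Letters* 58(3):141–147, 1996.

[9] R. J. van Glabbeek and C. A. Middelburg. On infinite guarded recursive specifications in process algebra. arXiv:2005.00746, 2020.
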